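# The Lusztig–Vogan bijection for all classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achar and Rush computed the Lusztig–Vogan bijection for $GL_n$. We compute it, in both directions, for the symplectic, special orthogonal and spin groups, for every nilpotent orbit and every irreducible equivariant vector bundle. We first prove a closed formula for $GL_n$. We then show that the same formula, applied to explicitly modified data, gives the bijection in types $B$, $C$ and $D$.

## 1. Introduction and results

### 1.1. Previous work

Let $G$ be a connected complex reductive group with Lie algebra $\mathfrak g$ and dominant weights $\Lambda^+$. Let $\Omega$ be the set of conjugacy classes of pairs $(e,\pi)$, where $e\in\mathfrak g$ is nilpotent and $\pi$ is an irreducible representation of its centralizer. Bezrukavnikov [Be] constructed the bijection $\gamma\colon\Omega\to\Lambda^+$ conjectured by Lusztig and Vogan.

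For $GL_n$, Achar [A1] gave algorithms for $\gamma$ and $\gamma^{-1}$, and Rush [R1] gave a much simpler recursive algorithm for $\gamma$. Kim and Pylyavskyy [KPy] described $\gamma$ by the affine matrix-ball construction. Peng [P] derived a closed form for trivial $\pi$.

In the other classical types, the explicit results I know of are partial.

- Achar and Sommers [AS] studied local systems. These form a finite subset of the infinite set $\Omega$.
- Wong [W2], using a variant of the definition of $\gamma$, treated the local systems on special orbits that factor through Lusztig's quotient. His earlier preprint [W1] announces a description for all local systems on classical orbits.
- Rush [R2, Chapter 7] conjectured an algorithm for even orbits in type $C$.

For a fixed group and a bounded range of weights, one can also compute by linear algebra in equivariant $K$-theory; see [AV].

The main new result is Theorem B, which determines $\gamma$ and $\gamma^{-1}$ completely in types $B$, $C$ and $D$. Theorem A replaces the type $A$ algorithms by a closed formula, and its proof does not use them. Exceptional types are not treated.

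### 1.2. A closed formula in type $A$

Write $[P]$ for $1$ if the statement $P$ holds and $0$ otherwise. For a finite real sequence $\lambda$, put
$$\tau_\lambda(t)=\sum_j\max(\lambda_j-t,0).$$
Fix $\theta\in\{0,\frac12\}$. If the entries of $\lambda$ lie in $\theta+\mathbb Z$, then the number of entries equal to $t\in\theta+\mathbb Z$ is
$$m_t=\tau_\lambda(t-1)-2\tau_\lambda(t)+\tau_\lambda(t+1).$$

A *row* $(k,b)$ has a *length* $k\in\mathbb Z_{>0}$ and a *weight* $b\in k\theta+\mathbb Z$. A *configuration* is a finite multiset $\mathcal A=\{(k_i,b_i)\}_{i\in I}$ of rows. Define
$$H_{\mathcal A}(t)=\max_{S\subseteq I}\Big(\sum_{i\in S}(b_i-tk_i)+\sum_{i\in S,\ j\notin S}\min(k_i,k_j)\Big).\tag{1}$$

For $GL_n$, the set $\Omega$ is the set of configurations of total length $n$ with $\theta=0$. The lengths are the sizes of the Jordan blocks. The weights of the $a_k$ rows of length $k$ form the highest weight of $\pi$ on the factor $GL_{a_k}$ of the centralizer.

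**Theorem A.**

(a) *For each configuration $\mathcal A$ of total length $n$, there is a unique weakly decreasing $\Gamma(\mathcal A)\in(\theta+\mathbb Z)^n$ with $\tau_{\Gamma(\mathcal A)}=H_{\mathcal A}$ on $\theta+\mathbb Z$.*

(b) *The map $\Gamma$ is injective. One recovers $\mathcal A$ by repeating the following step. Take the largest $p\in\theta+\mathbb Z$ maximizing $m_p+m_{p+1}$. Delete the entries equal to $p$ or $p+1$, subtract $1$ from the larger entries, and add $1$ to the smaller ones. Record a row whose length is the number of deleted entries and whose weight is the decrease in the sum of the sequence.*

(c) *For $GL_n$, we have $\gamma=\Gamma$, with $\theta=0$.*

### 1.3. Types $B$, $C$ and $D$

Let $V$ be a symplectic or orthogonal space of dimension $N$, and put $n=\lfloor N/2\rfloor$. There are three cases.

| Case | $G$ | $\theta$ | $\kappa$ |
|---|---|---|---|
| (C) | $Sp(V)$ | $0$ | $1$ |
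| (O) | $SO(V)$ | $0$ | $-1$ |
| (S) | $Spin(V)$ | $1/2$ | $-1$ |

In case (S) we keep only the *genuine* elements of $\Omega$ and $\Lambda^+$, those nontrivial on the kernel of $Spin(V)\to SO(V)$. The others are covered by case (O).

If $V$ is orthogonal of even dimension, let $\sigma$ be the automorphism of $G$ induced by a reflection. Otherwise let $\sigma=1$. Then $\gamma$ induces a bijection
$$\bar\gamma\colon\ \bar\Omega=\Omega/\sigma\ \longrightarrow\ \bar\Lambda=\{\lambda\in(\theta+\mathbb Z)^n:\lambda_1\ge\dots\ge\lambda_n\ge0\}.$$

**Parameters.** Let $e$ have Jordan type $\alpha$, with $a_k$ parts equal to $k$. Under an $SL_2$ attached to $e$ we have $V=\bigoplus_kM_k\otimes U_k$, where $U_k$ is irreducible of dimension $k$ and $\dim M_k=a_k$. The centralizer of this $SL_2$ in the full isometry group is $\hat F_\alpha=\prod_k\operatorname{Isom}(M_k)$; see [CM].

Call $k$ *orthogonal* if $k$ is even in case (C), or odd in cases (O) and (S). The $k$-th factor is $O(a_k)$ for orthogonal $k$, and $Sp(a_k)$ otherwise. An element $x\in\bar\Omega$ amounts to the following data (see §5.1).

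- The partition $\alpha$.
- For each $k$, the highest weight $\nu^k=(\nu^k_1\ge\dots\ge\nu^k_{\lfloor a_k/2\rfloor}\ge0)$ on the $k$-th factor, with entries in $k\theta+\mathbb Z$. For an even orthogonal factor we take the absolute value of the last coordinate.
- In cases (C) and (O), a sign $\epsilon_k$ for each orthogonal $k$ with $a_k>2p_k$, where $p_k$ is the number of nonzero entries of $\nu^k$. It is the scalar by which a reflection in $O(a_k-2p_k)$ acts on the highest weight line.

In case (O) the signs are read from an extension of $\pi$ to $\hat F_\alpha$, and are defined up to changing all of them at once.

We attach a configuration $\Phi(x)$ to $x$ in three steps.

**Step 1: pairs and singles.** Each entry $\nu$ of $\nu^k$ gives a *pair* $(k,\nu)$, which uses up two parts $k$ of $\alpha$. There are two exceptions.

- In cases (C) and (O), the zero entries for orthogonal $k$ give no pair.
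- In case (S), the last entry of $\nu^k$ gives no pair if it equals $\frac12$, $a_k$ is even, and $\alpha$ has an even number of odd parts smaller than $k$.

The unused parts are the *singles* $K_1\ge\dots\ge K_r$. All of them are orthogonal. In case (C) this list includes one extra final single $K_r=0$, with $\epsilon_0=1$.

**Step 2: shifts.** In cases (C) and (O), put
$$\eta_i=\epsilon_{K_i}\prod_{\text{pairs }(k,\nu)}(-1)^{\min(k,K_i)}.$$
Define $d_0,\dots,d_r$ as follows.

- Case (C): $d_0=d_r=0$, and $d_i=[\eta_i\ne\eta_{i+1}]$ for $0<i<r$.
- Case (O): $d_0=d_r=0$, and $d_i=-[\eta_i=\eta_{i+1}]$ for $0<i<r$.
- Case (S): $d_i=-[r-i\text{ is odd}]$ for $0\le i\le r$.

With $K_0=\infty$ and $K_{r+1}=0$, put
$$d(k)=\min\{d_i: K_i\ge k\ge K_{i+1}\}.$$

**Step 3: the configuration.** The configuration $\Phi(x)$ consists of:

- one row $(\tilde K_i,0)$ for each single, where $\tilde K_i=K_i+d_{i-1}-d_i$, omitted if $\tilde K_i=0$;
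- two rows $(k,b)$ and $(k,-b)$ for each pair $(k,\nu)$, where $b=\nu+\kappa[k\text{ odd}]-d(k)$.

Its total length is $N+d_0$. This is $N$ in cases (C) and (O), and $2n$ in case (S).

**Theorem B.**

(a) *In all three cases, $\lambda=\bar\gamma(x)$ consists of the first $n$ entries of $\Gamma(\Phi(x))$. Equivalently,*
$$\sum_{j=1}^n\max(\lambda_j-t,0)=H_{\Phi(x)}(t)\qquad\text{for all }t\in\theta+\mathbb Z_{\ge0}.$$

(b) *To compute $\bar\gamma^{-1}(\lambda)$, form $(\lambda_1,\dots,\lambda_n,-\lambda_n,\dots,-\lambda_1)$, with an extra middle $0$ in case (O) when $N$ is odd. Apply Theorem A(b), and then the decoding rule of Lemma 4.2.*

(c) *In type $D_n$, the sign of the last coordinate of $\gamma(e,\pi)$ is determined as follows.*

- *In case (S), it is the unique sign for which $\gamma(e,\pi)$ and $\pi$ have the same central character.*
- *In case (O) with at least one single, the last coordinate is $0$.*
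- *In case (O) without singles, choose a cocharacter $\xi$ of $\hat F_\alpha$ with weights $\pm1$ on $V$, such that $\sum_{k,i}\nu_i^k$ is a weight of $\xi$ on $\pi$. Then $\xi$ is $G$-conjugate to $(1,\dots,1,\varsigma)$ with $\varsigma=\pm1$, and the sign is $\varsigma$.*

Theorems A and B together determine $\gamma$ for every connected reductive group without exceptional factors (§6.3).

**Example.** Take $G=Sp_{16}$ and $\alpha=(6,3,3,2,2)$, so that $\hat F_\alpha=O(1)\times Sp(2)\times O(2)$. Let $\pi$ be the three-dimensional representation of $Sp(2)$. There is one pair, $(3,2)$, and the singles are $(6,2,2,0)$. We find $\eta=(-,+,+,+)$ and $d=(0,1,0,0,0)$, so
$$\Phi(x)=\{(5,0),(3,2),(3,-2),(3,0),(2,0)\}.$$
The values of $H_{\Phi(x)}$ at $t=0,\dots,5$ are $18,12,7,4,1,0$. Hence $\gamma(x)=(5,4,4,2,2,1,0,0)$.

**Example.** For the orbit $(3,2,2,1)$ of $Spin_8$, the trivial local system gives $(3,2,1,0)$. The other three local systems give $(3,2,0,0)$ and $(\frac52,\frac52,\frac12,\pm\frac12)$. Triality fixes the first weight and permutes the other three, as it must.

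### 1.4. Method

We turn the simple perverse coherent sheaves into Laurent polynomials and bound their degrees from below. The following observation then replaces all upper bounds.

**Lemma 1.1.** *Let $P$ be a poset in which each element has finitely many elements below it. Let $\gamma\colon X\to P$ be bijective and $\gamma'\colon X\to P$ injective, with $\gamma'\le\gamma$. Then $\gamma'=\gamma$.*

*Proof.* A minimal element moved by $\gamma'\gamma^{-1}$ would be sent to a fixed element, contradicting injectivity. ∎

Several ideas come from elsewhere. The evaluation points of §2 are those of Kazhdan and Lusztig [KL]. Filtering symmetric polynomials by specializations follows Feigin and Stoyanovsky [FS]. Lemma 5.3 adapts the row removal of Kraft and Procesi [KPr]. Formula (1) has the shape of an ultradiscrete tau function [KSY], and Theorem A(b) resembles constructions used for the Andrews–Gordon identities [Br].

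## 2. From sheaves to class functions

Let $u\in\mathbb C^\times$ act on $\mathfrak g$ by $u^{-2}$. For $\lambda\in\Lambda^+$, let $A_\lambda$ be the derived pushforward of the line bundle of weight $\lambda$ along the Springer resolution. We take the Borel subgroup to be negative. This choice does not affect $\gamma$, because the ungraded class of $A_\lambda$ depends only on the Weyl group orbit $W\lambda$.

We use the following results of [Be], in the graded form given in [A2] and [AH, §3.3].

- The $G\times\mathbb C^\times$-equivariant perverse coherent sheaves on the nilpotent cone form a finite length category containing the $A_\lambda$.
- Its simple objects are the grading shifts of objects $IC_\omega$, for $\omega=(e,\pi)\in\Omega$. The object $IC_\omega$ is supported on $\overline{Ge}$. Along $Ge$ it is a shift of the vector bundle defined by $\pi$.
- Forgetting the grading is exact and preserves simple objects.
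- In the ungraded Grothendieck group, $[A_{\gamma(\omega)}]$ is $[IC_\omega]$ plus a combination of $[IC_{\omega'}]$ with $\gamma(\omega')<\gamma(\omega)$ in the root order.

Composition multiplicities are nonnegative, so the last statement also holds in the graded category, up to grading shifts. Inverting it, the graded class of $IC_\omega$ is a grading shift of $[A_{\gamma(\omega)}]$ plus a $\mathbb Z[u^{\pm1}]$-combination of the $[A_\mu]$ with $\mu<\gamma(\omega)$. These statements also show that $\gamma$ preserves central characters and commutes with automorphisms.

Fix a real number $0<v<1$. For a nilpotent $e$, choose an associated homomorphism $SL_2\to G$. Let $F_e$ be its centralizer, and let $\varphi(u)$ be the image of $\operatorname{diag}(u,u^{-1})$. For a class function $f$ on $G$ and $s\in F_e$, put
$$(\operatorname{ev}_ef)(s)=f(s\varphi(v)),\qquad \Delta_e(s)=\det\big(1-v^2\operatorname{Ad}(s\varphi(v))\mid\mathfrak g^e\big).$$
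The weights of $\varphi$ on $\mathfrak g^e$ are nonnegative. So $\Delta_e$ has no zero on a maximal compact subgroup of $F_e$, and it is not a zero divisor.

**Proposition 2.1.** *For each $\omega=(e,\pi)\in\Omega$ there is a regular class function $f_\omega$ on $G$ with the following properties.*

(a) *On a maximal torus, $f_\omega$ is a nonzero multiple of the orbit sum of $\gamma(\omega)$, plus a combination of orbit sums of smaller dominant weights.*

(b) *We have $\operatorname{ev}_{e'}f_\omega=0$ if $e'\notin\overline{Ge}$, and $\operatorname{ev}_ef_\omega=\chi_\pi\Delta_e$.*

*Proof.* If a reductive group $L$ acts linearly on a vector space $E$, then $K^L(E)=R(L)$. So an equivariant bounded coherent complex $\mathcal F$ on $E$ has a character $\operatorname{ch}\mathcal F$. If $g\in L$ fixes $p\in E$, then $\operatorname{ch}\mathcal F(g)$ is the alternating trace of $g$ on the derived fibre at $p$.

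Push $IC_\omega$ forward to $\mathfrak g$ and set $f_\omega(g)=\operatorname{ch}IC_\omega(g,v)$. The Koszul resolution and Weyl's formula give
$$\operatorname{ch}A_\lambda(\cdot,v)=(1-v^2)^{\operatorname{rk}G}\sum_{w\in W}w\Big(z^\lambda\prod_{\beta>0}\frac{1-v^2z^{-\beta}}{1-z^{-\beta}}\Big).$$
The sum equals $\sum_{w\lambda=\lambda}v^{2\ell(w)}$ times the Hall–Littlewood polynomial, which is the orbit sum of $\lambda$ plus lower orbit sums [M, §10]. This gives (a).

For $s\in F_{e'}$, the element $(s\varphi(v),v)$ attached to $e'$ fixes $e'$. The fibre at $e'$ is zero if $e'\notin\overline{Ge}$. Near $e$, the complex is a shifted vector bundle on the smooth subvariety $Ge$. Its conormal space is $\mathfrak g^e$, on which our element acts by $v^2\operatorname{Ad}(s\varphi(v))$. The alternating trace is therefore $\pm v^m\chi_\pi(s)\Delta_e(s)$ for some $m$. Rescaling $f_\omega$ gives (b). ∎

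Let $\xi$ be a cocharacter of $F_e$, with dominant $G$-conjugate $\xi^+$. Write $\deg$ for the largest exponent of a Laurent polynomial in one variable $w$. Proposition 2.1 gives
$$\deg\chi_\pi(\xi(w))+\deg\Delta_e(\xi(w))\le\langle\gamma(e,\pi),\xi^+\rangle.\tag{2}$$

## 3. Proof of Theorem A

We prove (a) and (b) by induction on the number of rows, together with the statement
$$\max_t(m_t+m_{t+1})=\text{the largest length in }\mathcal A.\tag{3}$$
The empty configuration is trivial.

Among the rows of largest length $K$, choose one, $(K,b)$, of largest weight. Use primes for the configuration with this row deleted, so that $n'=n-K$. Separating the sets $S$ in (1) according to whether they contain this row gives
$$H(t)=\max\{H'(t-1),\ b+n'-tK+H'(t+1)\}.\tag{4}$$
Let $\psi(t)$ be the second expression minus the first. By induction,
$$\psi(t)-\psi(t+1)=K-m'_t-m'_{t+1}\ge0,\tag{5}$$
and $\psi(t)\to\mp\infty$ as $t\to\pm\infty$.

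Let $p$ be the largest point of $\theta+\mathbb Z$ with $\psi(p)\ge0$. The maximum in (4) is the second expression for $t\le p$ and the first for $t>p$. So the second differences of $H$ are
$$m_t=\begin{cases}m'_{t+1}&t<p,\\ m'_{p+1}-\psi(p+1)&t=p,\\ m'_p+\psi(p)&t=p+1,\\ m'_{t-1}&t>p+1.\end{cases}\tag{6}$$
These are nonnegative integers. By (5),
$$m_{p-1}+m_p=K-\psi(p),\qquad m_p+m_{p+1}=K,\qquad m_{p+1}+m_{p+2}=K+\psi(p+1)<K.$$
Hence the $m_t$ sum to $n$ and satisfy (3). Since $H(t)=0$ for large $t$, this proves (a).

We claim that $p$ is the largest maximizer of $m_t+m_{t+1}$. If $\mathcal A'$ has no row of length $K$, this follows from (6) and (3).

Otherwise, let $(K,b')$ and $p'$ be the row and the point chosen for $\mathcal A'$, and let $H''$ belong to $\mathcal A'$ with that row deleted. Then
$$H'(p'+1)=H''(p'),\qquad H'(p'-1)=b'+n'-p'K+H''(p').$$
Thus $\psi(p')=b-b'\ge0$, so $p\ge p'$. By induction $m'_t+m'_{t+1}<K$ for $t>p'$, and the claim follows.

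By (6), the step described in (b) turns $\Gamma(\mathcal A)$ into $\Gamma(\mathcal A')$. Letting $t\to-\infty$ in (1) shows that the entries of $\Gamma(\mathcal A)$ sum to $\sum_ib_i$. So the step records $(K,b)$. This proves (b).

For (c), let $\lambda=\gamma(\mathcal A)$. Given $S$, let $\xi(w)$ act by $w$ on the Jordan blocks in $S$ and trivially on the others. Then $\sum_{i\in S}b_i$ is a weight of $\xi$ on $\pi$. Also $\dim\operatorname{Hom}(U_j,U_k)^e=\min(j,k)$. With $q=\sum_{i\in S}k_i$, inequality (2) gives
$$\sum_{i\in S}b_i+\sum_{i\in S,\,j\notin S}\min(k_i,k_j)\le\lambda_1+\dots+\lambda_q\le\tau_\lambda(t)+tq.$$
Thus $\tau_{\Gamma(\mathcal A)}\le\tau_\lambda$ on $\mathbb Z$. The two weights have the same sum, since $\gamma$ preserves central characters. So $\Gamma(\mathcal A)\le\gamma(\mathcal A)$ in the dominance order, and Lemma 1.1 proves (c). ∎

## 4. The combinatorics of $\Phi$

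For $0\le i\le r$, *gap $i$* is the position between $K_i$ and $K_{i+1}$. The possible values of $d_i$ are $\{0,1\}$ in case (C) and $\{-1,0\}$ otherwise. Call gap $i$ *low* or *high* according to whether $d_i$ is the smaller or the larger value.

Arrange the singles and pairs in one list. Put each pair of length $k$ in the first gap $i$ with $K_i\ge k\ge K_{i+1}$ and $d_i=d(k)$. Within a gap, order the pairs by decreasing length.

**Lemma 4.1.**

(a) *If $K_i=K_{i+1}$ with $0<i<r$, then gap $i$ is low.*

(b) *Lengths weakly decrease along the list, whether singles are measured by $K_i$ or by $\tilde K_i$. Also $\tilde K_i>0$ for $i<r$, and $\tilde K_r\ge0$.*

(c) *Every pair has $b\ge0$, and $b=0$ occurs only in high gaps.*

*Proof.* (a) In cases (C) and (O), equal singles have equal $\eta$. In case (S), equal singles arise only from the exception in Step 1. The number $r-i-1$ of smaller singles is then even, so $d_i=-1$.

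(b) We have
$$\tilde K_i-\tilde K_{i+1}=K_i-K_{i+1}+d_{i-1}-2d_i+d_{i+1}.$$
This is nonnegative by (a) if $K_i=K_{i+1}$, and because $K_i-K_{i+1}\ge2$ otherwise.

Suppose a pair of length $k$ lies in gap $i$. If $K_i>k$, then $\tilde K_i\ge k$. If $K_i=k$, then $d_{i-1}\ge d_i$ by the definition of $d(k)$, and again $\tilde K_i\ge k$. In the same way $\tilde K_{i+1}\le k$.

For $i<r$, either $K_i\ge2$, or $K_i=K_{i+1}=1$ and gap $i$ is low. In both cases $\tilde K_i>0$. The inequality $\tilde K_r\ge0$ is immediate.

(c) By Step 1, $\nu+\kappa[k\text{ odd}]$ is at least the high value, except when $\nu=\frac12$ in case (S). In that case we show $d(k)=-1$, which gives $b=\frac12$.

If some single equals $k$, one of its two adjacent gaps is low. If not, then $a_k$ is even and the last entry of $\nu^k$ is $\frac12$. Since the exception in Step 1 did not apply, the number of singles smaller than $k$ is odd. So again $d(k)=-1$. ∎

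**Lemma 4.2 (decoding).** *The map $\Phi$ is injective. To recover $x$, list the lengths of the rows of weight $0$ in weakly decreasing order. Start in gap $0$, where $d_0=-1$ in case (S) with $N$ odd, and $d_0=0$ otherwise. Repeat the following until the list is empty.*

1. *If the current gap is high and the first two entries are equal, remove both. They come from a pair with $b=0$.*
2. *Otherwise remove the first entry. It is the next $\tilde K_i$. Put $d_i=d_{i-1}$ if $\tilde K_i$ has orthogonal parity, and give $d_i$ the other value if not. Put $K_i=\tilde K_i-d_{i-1}+d_i$ and move to gap $i$.*

*At the end, in case (C), append the single $0$ if it has not appeared. In cases (O) and (S), append a single $1$ if the current gap is low. The rows of nonzero weight give the remaining pairs. The formulas of Steps 2 and 3 then give all $\nu$ and all signs.*

*Proof.* By Lemma 4.1, the rows of weight $0$ are read in the order of the list, and low gaps contain no pair with $b=0$. So it suffices to check that a single $\tilde K_i$ following a high gap is strictly longer than the next row of weight $0$.

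If gap $i$ is low, then $\tilde K_i=K_i+1$. The next such row, if there is one, has length $\tilde K_{i+1}\le K_{i+1}\le K_i$.

If gap $i$ is high, then $\tilde K_i=K_i$. No pair of length $K_i$ lies in gap $i$, since gap $i-1$ would have been preferred. If $i<r$, then $K_{i+1}\le K_i-2$ by Lemma 4.1(a), so $\tilde K_{i+1}<\tilde K_i$.

Thus the procedure reads every single correctly, except for a last single with $\tilde K_r=0$. In cases (O) and (S), gap $r$ is high, and $\tilde K_r=0$ means that $K_r=1$ and gap $r-1$ is low. This justifies the final rule.

Finally, the $d_i$ determine the $\eta_i$. In case (C) we use $\eta_r=1$, and in case (O) they are determined up to the permitted common sign. ∎

We next evaluate $H$ on a *symmetric list*. By this we mean a configuration arranged as a sequence of items of weakly decreasing length, each item being a single row $(k,0)$ or a pair of rows $(k,\pm b)$ with $b\ge0$.

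Let $\ell$ be the total length. Replacing $S$ in (1) by its complement, and exchanging the two rows of each pair, gives
$$H(-t)=H(t)+t\ell.\tag{7}$$
In particular $m_t=m_{-t}$.

Call $t\in\theta+\mathbb Z$ *split* if some maximizing set $S$ in (1) contains exactly one row of some pair. The same symmetry shows that $t$ is split if and only if $-t$ is.

**Lemma 4.3.** *Let $t\in\theta+\mathbb Z_{\ge0}$. Let the first item have length $k$, and let $H'$ and $\ell'$ belong to the list with that item deleted.*

(a) *If the first item is a single, then $H(t)=H'(t-1)$.*

(b) *If it is a pair $(k,\pm b)$, then*
$$H(t)=\max\{H'(t-2),\ b+k+\ell'-tk+H'(t)\}.$$
*The second expression attains the maximum when $t\le1$.*

(c) *Suppose $t$ is not split. Let $\rho$ be the number of rows up to and including the last pair, with $\rho=0$ if there is no pair. Let $\mathcal T$ be the remaining list of singles. Then $t-\rho>-1$ and $H(t)=H_{\mathcal T}(t-\rho)$.*

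(d) *Suppose $t$ is split. Then there is a pair $(k_*,\pm b_*)$, with $b_*$ largest among the pairs of length $k_*$, such that the remaining configuration $\mathcal B$ satisfies*
$$H(t)=b_*+k_*-tk_*+\sum_{(k_j,b_j)\in\mathcal B}\min(k_*,k_j)+H_{\mathcal B}(t).$$

*Proof.* Put $\psi(t)=\ell'-tk+H'(t+1)-H'(t-1)$. This function is nonincreasing, as in (5), and it is odd by (7). So $\psi(t)\le0$ for $t\ge0$ and $\psi(t)\ge0$ for $t\le0$. Part (a) now follows from (4).

For (b), the best sets containing zero, one or two rows of the first pair have values $B_0$, $b+B_1$ and $B_2$, where
$$B_0=H'(t-2),\qquad B_1=k+\ell'-tk+H'(t),\qquad B_2=2\ell'-2tk+H'(t+2).$$
Now use $B_1-B_0=\psi(t-1)$ and $B_2-B_1=\psi(t+1)$.

For (c), we may assume that the list contains a pair. Let the first item have $j$ rows. Whenever $H(t)=H'(t-j)$, a maximizing set for $H'(t-j)$ is also one for $H(t)$. Hence (a), (b), the symmetry $t\mapsto-t$ and induction show that every point of absolute value at most $1$ is split.

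So our $t$ exceeds $1$. By (a) and (b), $H(t)=H'(t-j)$, and $t-j>-1$. If a pair remains, then $t-j$ is not split for the shorter list, so $t-j>1$ and we repeat the argument. This proves (c).

For (d), suppose a maximizing set $S$ contains exactly one row of a pair of length $k_*$. Among the rows belonging to pairs of this length, $S$ contains some but not all. We may replace them by the same number of rows of largest weight. Then $S$ contains $(k_*,b_*)$ but not $(k_*,-b_*)$. Maximizing (1) over all sets with this property gives the stated expression. ∎

## 5. Three inequalities

### 5.1. The basis $f_x$

Let $\mathcal R$ be the space of Laurent polynomials in $z_1,\dots,z_n$, with exponents in $(\theta+\mathbb Z)^n$, that are invariant under permutations and inversions of the variables. These are the $\sigma$-invariant regular class functions on $G$, genuine in case (S). When $n=0$, we take $\mathcal R=\mathbb C$ and $\bar\Omega$ to be a point.

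We order partitions lexicographically. This refines the closure order, and it is preserved by adjoining or deleting a common part. Write $\operatorname{ev}_\alpha$ and $\Delta_\alpha$ for $\operatorname{ev}_e$ and $\Delta_e$.

Let $x\in\bar\Omega$ be represented by $\omega=(e,\pi)$, and consider $f_\omega+f_\omega\circ\sigma\in\mathcal R$. By Proposition 2.1, its evaluation at $e$ is $(\chi_\pi+\chi_\pi^\sigma)\Delta_e$, with $\sigma$ realized by an element of $\hat F_\alpha$. The exception is a very even orbit in type $D$. Then $\sigma$ moves the orbit and the second term is absent.

**Cases (C) and (O).** The irreducible representations of $O(a)$ are classified by highest weights and signs as in §1.3. The group $F_e$ has index at most $2$ in $\hat F_\alpha$. By Clifford theory, the elements $x$ with partition $\alpha$ correspond to the irreducible representations of $\hat F_\alpha$ up to twisting by $\det_V$. This is the parametrization of §1.3. Let $\chi_x$ be the character of such a representation, restricted to $F_e$.

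**Case (S).** Let $F^1\subseteq F_e$ be the preimage of the identity component of $\hat F_\alpha$. Every element of $\mathcal R$ vanishes when some $z_j=-1$. If $s\in F_e\setminus F^1$, then $s$ has eigenvalue $-1$ on some $M_k$ with $k$ odd, so $s\varphi(v)$ has eigenvalue $-1$ on $V$. Hence the character found above vanishes outside $F^1$.

On $F^1$ it is, by Clifford theory, a multiple of the sum over one $\hat F_\alpha$-orbit of genuine irreducible characters. By linear independence of characters, this orbit determines $x$. Every orbit occurs, by induction from $F^1$ to $F_e$. Restricting a spin weight to a maximal torus of $\hat F_\alpha$ shows that the genuine highest weights are those whose coordinates on the $k$-th factor lie in $k/2+\mathbb Z$. This proves the parametrization of §1.3.

Let $\chi_x$ be this orbit sum. In case (S) we henceforth evaluate only at exponentials of elements of a Cartan subalgebra of $\operatorname{Lie}F_e$, so that half-integral powers are unambiguous.

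In every case, the $\chi_x$ with a given partition are linearly independent. After rescaling, we have functions $f_x\in\mathcal R$ with
$$\operatorname{ev}_\beta f_x=0\quad(\beta>\alpha),\qquad\operatorname{ev}_\alpha f_x=\chi_x\Delta_\alpha.\tag{8}$$

Order $\bar\Lambda$ by setting $\mu\preceq\lambda$ if $\tau_\mu\le\tau_\lambda$ on $\theta+\mathbb Z_{\ge0}$, or equivalently on $\mathbb R$. Each element has finitely many elements below it. For $0\ne f\in\mathcal R$ and $t\in\mathbb R$, put
$$D_f(t)=\max_\mu\sum_j\max(|\mu_j|-t,0)=\max_{J\subseteq\{1,\dots,n\}}\big(\deg_Jf-t|J|\big).$$
Here $\mu$ runs over the exponents of $f$, and $\deg_Jf=\max_\mu\sum_{j\in J}\mu_j$. Note that $\deg_J$ is additive on products.

Write $\tau_x=\tau_{\bar\gamma(x)}$. A dominant weight below $\lambda$ in the root order lies in the convex hull of $W\lambda$ and has smaller norm. So Proposition 2.1(a) shows that the $f_x$ form a basis of $\mathcal R$, triangular for $\preceq$, with leading exponents $\bar\gamma(x)$. In particular $D_{f_x}=\tau_x$.

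**Lemma 5.1.** *Let $f\in\mathcal R$ satisfy $\operatorname{ev}_\beta f=0$ for all $\beta>\alpha$, and $\operatorname{ev}_\alpha f=\Delta_\alpha\sum_yc_y\chi_y$. If $c_x\neq0$, then $f\ne0$ and $D_f\ge\tau_x$.*

*Proof.* Expand $f$ in the basis $(f_y)$. Evaluating at the largest partition that occurs shows, by (8), that this partition is at most $\alpha$. So the coefficient of $f_x$ is $c_x$.

Among the $f_y$ that occur and satisfy $\bar\gamma(y)\succeq\bar\gamma(x)$, choose one with $\bar\gamma(y)$ maximal. Its leading monomial cannot cancel. ∎

### 5.2. Removing a pair

**Lemma 5.2.** *Let $(k,\nu)$ be a pair of $x$ with $\nu=\nu_1^k$. Form $x'$ by deleting this entry and two parts $k$, and multiplying each sign $\epsilon_j$ by $(-1)^{\min(k,j)}$. Let $\alpha'$ be its partition. Then*
$$\tau_x(t)\ge\nu+\delta-tk+\tau_{x'}(t),\qquad\text{where }\delta=k+\kappa[k\text{ odd}]+\sum_j\min(k,\alpha'_j).$$

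*Proof.* Write $V=(U_k\oplus U_k^*)\perp V'$. Let $w\in\mathbb C^\times$ act by $w$ on $U_k$ and by $w^{-1}$ on $U_k^*$.

The weight $1$ space of $\mathfrak g$ is $U_k\otimes V'$. Its $e$-invariants are $\bigoplus_jM'_j\otimes\mathbb C^{\min(k,j)}$. The weight $2$ space is $S^2U_k$ in case (C) and $\Lambda^2U_k$ otherwise. Its $e$-invariants have dimension $(k+\kappa[k\text{ odd}])/2$. Hence $\Delta_\alpha(w,s')$ has degree $\delta$ in $w$. Its top coefficient is a nonzero constant times
$$\Delta_{\alpha'}(s')\prod_j\det(s'\mid M_j')^{\min(k,j)}.$$

The character $\chi_x(w,s')$ has degree $\nu$ in $w$. Its top coefficient is the character of a representation containing the highest weight vector. That vector generates the irreducible representation with the remaining entries and the original signs.

So the coefficient of $w^{\nu+\delta}$ in $\chi_x\Delta_\alpha$ is a nonzero multiple of $\Delta_{\alpha'}$ times a nonnegative combination of characters in which $\chi_{x'}$ occurs.

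Let $f'(z')$ be the coefficient of $w^{\nu+\delta}$ in
$$f_x(wv^{k-1},wv^{k-3},\dots,wv^{1-k},z').$$
If $\beta'>\alpha'$, then $\beta'\cup(k,k)>\alpha$, so $\operatorname{ev}_{\beta'}f'=0$. Lemma 5.1 gives $D_{f'}\ge\tau_{x'}$. Every exponent of $f'$ extends to an exponent of $f_x$ whose first $k$ coordinates sum to $\nu+\delta$. The inequality follows. ∎

### 5.3. Removing the largest parts

Let $V=V_0\perp V'$ be an $SL_2$-stable decomposition in which $V_0$ has Jordan type $(\alpha_1,\dots,\alpha_\rho)$. Use the subscript $0$ and primes for objects attached to the two summands. Let $\zeta=1$. In cases (C) and (O) with $\dim V_0$ even, we also allow $\zeta=-1$. Put
$$P_\zeta(g')=\prod_{i=1}^\rho\det(1-\zeta v^{\alpha_i+1}g'\mid V').$$
In case (S), direct sums of group elements refer to the map $Spin(V_0)\times Spin(V')\to Spin(V)$.

**Lemma 5.3.** *There is $f'_\zeta\in\mathcal R'$ such that*
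$$f_x(\zeta\varphi_0(v)\oplus g')=P_\zeta(g')f'_\zeta(g').$$
*It satisfies $\operatorname{ev}_{\beta'}f'_\zeta=0$ for $\beta'>\alpha'$, and*
$$(\operatorname{ev}_{\alpha'}f'_\zeta)(s')=c\,\chi_x(\zeta\oplus s')\,\Delta_{\alpha'}(s')$$
*with $c\ne0$ independent of $\zeta$. Consequently, if $\chi_{x'}$ occurs in $\chi_x(1\oplus\cdot)$, then*
$$\tau_x(t)\ge\tau_{x'}(t-\rho)\qquad\text{for all }t\in\mathbb R.\tag{9}$$

*Proof.* We have $\mathfrak g=\mathfrak g_0\oplus\mathfrak g'\oplus(V_0\otimes V')$. Let $V_0^-$ be the span of the lowest weight vectors of $V_0$. Put $E=V_0^-\otimes V'$ and $\mathcal S=e_0+\mathfrak g'+E$.

We first claim that if $X=e_0+X'+Y\in\mathcal S$ is nilpotent of type at most $\alpha$, then $Y=0$.

Let $K=\alpha_1$, so that $X^K=0$. Let $a$ be a lowest weight vector in a copy of $U_K$ in $V_0$. For $j<K-1$, the vector $e_0^ja$ is orthogonal to $V_0^-$, so $Y$ kills it. Hence $X^{K-1}a=e_0^{K-1}a$, and
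$$0=X^Ka=Ye_0^{K-1}a.$$
Thus $Y$ kills the whole $U_K$-isotypic component of $V_0$. This component is nondegenerate and $X$-stable. Passing to its orthogonal complement and inducting on $\rho$ proves the claim. It follows also that $X'$ has type at most $\alpha'$.

The group $L=\langle\zeta\rangle\times G'\times\mathbb C^\times$ maps to $G\times\mathbb C^\times$ by
$$(\zeta,g',u)\mapsto(\zeta\varphi_0(u)\oplus g',u).$$
It fixes $e_0$ and acts linearly on $\mathcal S\cong\mathfrak g'\oplus E$. On $E^*$ it acts as $\bigoplus_{i\le\rho}\zeta u^{\alpha_i+1}g'$.

The function $f_x$ is a linear combination of characters of complexes supported on nilpotents of type at most $\alpha$. Take their derived restrictions to $\mathcal S$, which are bounded because $\mathfrak g$ is smooth. By the claim, the cohomology sheaves are supported on the nilpotents of type at most $\alpha'$ in $\mathfrak g'\times0$.

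Filter these sheaves by powers of the ideal of $\mathfrak g'\times0$. Their classes become sums of pushforwards of $L$-equivariant sheaves on $\mathfrak g'$ with that support. Pushforward multiplies characters by the Koszul factor $\det(1-\cdot\mid E^*)$, which is $P_\zeta$ at $u=v$. This gives the factorization, and the vanishing for $\beta'>\alpha'$ follows as in Proposition 2.1. The quotient $f'_\zeta$ inherits the symmetries and the exponent condition that define $\mathcal R'$.

For $K\ge j$, the highest weights of $U_K\otimes U_j$ are $K-1$ plus the weights of $U_j$. Therefore
$$\Delta_\alpha(\zeta\oplus s')=\Delta_{e_0}(1)\,\Delta_{\alpha'}(s')\,P_\zeta(s'\varphi'(v)).$$
The last factor has no zero on a maximal compact subgroup, so it can be cancelled. Together with (8), this gives the formula for $\operatorname{ev}_{\alpha'}f'_\zeta$, with $c=\Delta_{e_0}(1)$.

Finally, $P_1f'_1$ is obtained from $f_x$ by substituting constants for some variables, and $\deg_JP_1=\rho|J|$. Hence
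$$\tau_x(t)\ge D_{P_1f'_1}(t)=D_{f'_1}(t-\rho)\ge\tau_{x'}(t-\rho),$$
where the last step is Lemma 5.1. ∎

### 5.4. Detecting the signs

**Lemma 5.4.** *In case (C) or (O), suppose that $x$ has no pairs and $r\ge2$. Form $x'$ by deleting the first two singles and keeping the signs of the others. Then*
$$\tau_x(0)\ge\tau_{x'}(0)+K_2+\dots+K_r+d_1.$$

*Proof.* Suppose $K_2=0$. Then we are in case (C), and the claim is $\tau_x(0)\ge d_1$. If $d_1=1$, the central character is nontrivial, so $\gamma(x)\neq0$ and the claim holds.

Now assume $K_2>0$. Apply Lemma 5.3 with $V_0=U_{K_1}\perp U_{K_2}$. Since there are no pairs, $\chi_x$ is one-dimensional, and
$$\chi_x(1\oplus s')=\chi_{x'}(s'),\qquad\chi_x(-1\oplus s')=\eta_1\eta_2\,\chi_{x'}(s').$$

Put $k=(K_1+K_2)/2$, $m=(K_1-K_2)/2$ and $n'=n-k$. Consider
$$h=f_x(wv^{k-1},wv^{k-3},\dots,wv^{1-k},z'_1,\dots,z'_{n'}).$$
This is a polynomial in $y=w+w^{-1}$ and the variables $y_j=z_j'+z_j'^{-1}$. Its total degree is at most $\tau_x(0)$.

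Take $w=\pm v^{m+2i}$ with $0\le i\le\lfloor K_2/2\rfloor$. The first $k$ arguments and their inverses are then the eigenvalues of $\pm\varphi(v)$ on $U_{K_1+2i}\oplus U_{K_2-2i}$. For $i\ge1$, the partition $(K_1+2i,K_2-2i,1,\dots,1)$ exceeds $\alpha$. So by (8), $h$ vanishes identically at these values of $y$.

If $N$ is odd, $h$ also vanishes at $w=v^{k+1}$. Indeed, together with the extra eigenvalue $1$, this value gives the partition $(2k+1,1,\dots,1)$.

We have found $q=2\lfloor K_2/2\rfloor+[N\text{ odd}]$ distinct real values of $y$. All have absolute value greater than $y_0=v^m+v^{-m}$. Let $Q(y)$ be the monic polynomial with these roots. Then $Q(y_0)$ and $Q(-y_0)$ are nonzero and have the same sign. Write $h=Q(y)g$. For $\zeta=\pm1$,
$$Q(\zeta y_0)\,g(\zeta y_0,\cdot)=P_\zeta f'_\zeta.$$

The top homogeneous part of $P_\zeta$ is $c_\zeta\prod_jy_j^2$ with $c_\zeta>0$. By Lemmas 5.1 and 5.3, $f'_\zeta$ has total degree at least $\tau_{x'}(0)$. Thus
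$$\deg g\ge M,\qquad\text{where }M=\tau_{x'}(0)+2n'.$$

Suppose that $\eta_1\ne\eta_2$ and $\deg g=M$. Then $g(y_0,\cdot)$ and $g(-y_0,\cdot)$ have the same homogeneous part of degree $M$. Hence
$$f^*=\frac{c_1}{Q(y_0)}f'_1-\frac{c_{-1}}{Q(-y_0)}f'_{-1}$$
is zero or has degree less than $\tau_{x'}(0)$. But $\operatorname{ev}_{\beta'}f^*=0$ for $\beta'>\alpha'$, and
$$\operatorname{ev}_{\alpha'}f^*=c\Big(\frac{c_1}{Q(y_0)}+\frac{c_{-1}}{Q(-y_0)}\Big)\chi_{x'}\Delta_{\alpha'}\neq0.$$
This contradicts Lemma 5.1.

We conclude that
$$\tau_x(0)\ge\tau_{x'}(0)+q+2n'+[\eta_1\ne\eta_2].$$
Finally, $q+2n'$ equals $K_2+\dots+K_r$ in case (C), and is one less in case (O). This is the asserted inequality. ∎

## 6. Proof of Theorem B

### 6.1. Parts (a) and (b)

We prove, by induction on $N$, that
$$\tau_x(t)\ge H_{\Phi(x)}(t)\qquad\text{for }t\in\theta+\mathbb Z_{\ge0}.\tag{10}$$
By Lemma 4.1, $\Phi(x)$ is a symmetric list.

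**Case 1: $t$ is split.** Take the pair given by Lemma 4.3(d). It comes from a pair $(k,\nu)$ of $x$ with $\nu=\nu^k_1$. Let $x'$ be as in Lemma 5.2.

The element $x'$ has the same singles as $x$. In cases (C) and (O), the change of signs in Lemma 5.2 keeps every $\eta_i$ unchanged. So the $d_i$ are unchanged in all cases, and $\Phi(x')$ is $\Phi(x)$ with this pair deleted.

Suppose the pair lies in gap $j$. By Lemma 4.1(b),
$$\sum_{i=1}^r\big(\min(k,\tilde K_i)-\min(k,K_i)\big)=\sum_{i>j}(d_{i-1}-d_i)=d(k).$$
Since $b+d(k)=\nu+\kappa[k\text{ odd}]$, Lemma 4.3(d) becomes
$$H_{\Phi(x)}(t)=\nu+\delta-tk+H_{\Phi(x')}(t).$$
Lemma 5.2 and the induction hypothesis give (10).

**Case 2: $t$ is not split.** For $0\le j\le r$, let $H_j$ be the function (1) for the rows $(\tilde K_i,0)$ with $i>j$. Their total length is
$$\ell_j=K_{j+1}+\dots+K_r+d_j.$$
Let $x_j$ denote a parameter with partition $(K_{j+1},\dots,K_r)$. In cases (C) and (O), we take the one with no pairs and with signs $\eta_{j+1},\dots,\eta_r$. In case (S), we allow any parameter with this partition.

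*Claim.* For every $j$ and every $u\in\theta+\mathbb Z$ with $u>-1$, we have $\tau_{x_j}(u)\ge H_j(u)$.

We use descending induction on $j$. If $u\ge0$ and $j\ge r-1$, then $H_j(u)=0$ and there is nothing to prove. Three cases remain.

- Let $u>0$ and $j\le r-2$. By (9) with $\rho=1$, for a suitable $x_{j+1}$, and by Lemma 4.3(a),
$$\tau_{x_j}(u)\ge\tau_{x_{j+1}}(u-1)\ge H_{j+1}(u-1)=H_j(u).$$

- Let $u=0$ and $j\le r-2$. By Lemma 4.3(a) and (7),
$$H_j(0)=H_{j+1}(-1)=\ell_{j+1}+H_{j+1}(1)=\ell_{j+1}+H_{j+2}(0).$$
Lemma 5.4 gives $\tau_{x_j}(0)\ge\ell_{j+1}+\tau_{x_{j+2}}(0)$, and the induction hypothesis applies.

- Let $u=-\frac12$, so that we are in case (S). The group for $x_j$ has rank $\ell_j/2$. Both $\tau_{x_j}$ and $H_j$ increase by $\ell_j/2$ on passing from $\frac12$ to $-\frac12$. So the inequality follows from the one at $u=\frac12$.

This proves the claim.

By Lemma 4.3(c), we have $H_{\Phi(x)}(t)=H_j(t-\rho)$ with $t-\rho>-1$, where $K_{j+1},\dots,K_r$ are the singles after the last pair. By Lemma 4.1(b), the $\rho$ rows before them account for the first $\rho$ parts of $\alpha$.

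We check that (9) applies with $x'=x_j$. In case (S), take any constituent of the restriction.

In cases (C) and (O), choose each multiplicity space of $V'$ inside the subspace of $M_k$ on which $O(a_k-2p_k)$ acts. Then $\hat F_{\alpha'}$ acts on the highest weight line with signs $\epsilon_{K_i}$, for $i>j$. Every pair has length at least $K_i$ for these $i$. So if there are $p$ pairs, then $\eta_i=(-1)^{pK_i}\epsilon_{K_i}$. This factor is $1$ in case (C), and is independent of $i$ in case (O). Hence $\chi_{x_j}$ occurs in the restriction.

Therefore
$$\tau_x(t)\ge\tau_{x_j}(t-\rho)\ge H_j(t-\rho)=H_{\Phi(x)}(t),$$
which completes the proof of (10).

By (7), the sequence $\Gamma(\Phi(x))$ is invariant under negation and reversal. Its length is $2n$ or $2n+1$, independently of $x$. So it is determined by its first $n$ entries, which form an element $\gamma'(x)\in\bar\Lambda$.

The map $\gamma'$ is injective, by Theorem A(b) and Lemma 4.2. Inequality (10) says that $\gamma'(x)\preceq\bar\gamma(x)$. Lemma 1.1 gives $\gamma'=\bar\gamma$. This proves (a), and (b) follows.

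### 6.2. Part (c)

Let $\lambda=\gamma(e,\pi)$ in type $D_n$.

In case (S), the two weights $(\lambda_1,\dots,\pm\lambda_n)$ differ by an odd multiple of $(0,\dots,0,1)$, which is not in the root lattice. So their central characters differ, and the central character of $\pi$ selects one of them.

In case (O) with a single, $\pi$ extends to $\hat F_\alpha$, which contains an element of determinant $-1$. So $\sigma$ fixes $(e,\pi)$, and $\lambda_n=0$.

In case (O) without singles, every $a_k$ is even. A cocharacter $\xi$ as in the statement exists: give each coordinate the sign of the corresponding coordinate of a highest weight of $\pi$, choosing either sign at a zero coordinate.

Let the pairs be $(k_p,\nu_p)$. The weight $2$ space of $\xi$ in $\mathfrak g$ is $\Lambda^2\big(\bigoplus_pU_{k_p}\big)$. So (2) gives
$$\lambda_1+\dots+\lambda_{n-1}+\varsigma\lambda_n\ \ge\ \sum_p\big(\nu_p+k_p-[k_p\text{ odd}]\big)+2\sum_{p<p'}\min(k_p,k_{p'}).$$
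By repeated use of Lemma 4.3(b) at $t=0$, the right side is $H_{\Phi(x)}(0)$. By part (a), this equals $\lambda_1+\dots+\lambda_{n-1}+|\lambda_n|$. Hence $\varsigma\lambda_n=|\lambda_n|$. ∎

### 6.3. Other isogeny types

For a central isogeny $\tilde G\to G$, the sheaves $A_\lambda$ and $IC_\omega$ for $G$ are those for $\tilde G$ on which the kernel acts trivially. So $\gamma_G$ is the restriction of $\gamma_{\tilde G}$.

For a product of groups, the class of $IC_\omega\boxtimes IC_{\omega'}$ involves $IC_{(\omega,\omega')}$ and has leading weight $(\gamma(\omega),\gamma(\omega'))$. Hence $\gamma(\omega,\omega')\le(\gamma(\omega),\gamma(\omega'))$, and Lemma 1.1 gives equality.

The isogeny $SL_n\times\mathbb C^\times\to GL_n$ now gives $\gamma$ for $SL_n$. Every connected reductive group without exceptional factors is a finite central quotient of a product of a torus with groups $SL_n$, $Sp_N$ and $Spin_N$. So Theorems A and B determine its Lusztig–Vogan bijection.

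## References

[A1] P. Achar, On the equivariant $K$-theory of the nilpotent cone in the general linear group, *Represent. Theory* 8 (2004), 180–211.

[A2] P. Achar, Perverse coherent sheaves on the nilpotent cone in good characteristic, arXiv:1109.2813.

[AH] P. Achar and W. Hardesty, Calculations with graded perverse-coherent sheaves, arXiv:1806.07780.

[AS] P. Achar and E. Sommers, Local systems on nilpotent orbits and weighted Dynkin diagrams, arXiv:math/0201248.

[AV] J. Adams and D. Vogan, Associated varieties for real reductive groups, *Pure Appl. Math. Q.* 17 (2021).

[Be] R. Bezrukavnikov, Quasi-exceptional sets and equivariant coherent sheaves on the nilpotent cone, *Represent. Theory* 7 (2003), 1–18.

[Br] D. Bressoud, Lattice paths and the Rogers–Ramanujan identities, in *Number Theory, Madras 1987*, Lecture Notes in Math. 1395, Springer, 1989.

[CM] D. Collingwood and W. McGovern, *Nilpotent Orbits in Semisimple Lie Algebras*, Van Nostrand Reinhold, 1993.

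[FS] B. Feigin and A. Stoyanovsky, Functional models for representations of current algebras and semi-infinite Schubert cells, *Funct. Anal. Appl.* 28 (1994).

[KL] D. Kazhdan and G. Lusztig, Proof of the Deligne–Langlands conjecture for Hecke algebras, *Invent. Math.* 87 (1987), 153–215.

[KPr] H. Kraft and C. Procesi, On the geometry of conjugacy classes in classical groups, *Comment. Math. Helv.* 57 (1982), 539–602.

[KPy] D. Kim and P. Pylyavskyy, Asymptotic Hecke algebras and Lusztig–Vogan bijection via affine matrix-ball construction, arXiv:1902.06668.

[KSY] A. Kuniba, R. Sakamoto and Y. Yamada, Tau functions in combinatorial Bethe ansatz, arXiv:math/0610505.

[M] I. G. Macdonald, Orthogonal polynomials associated with root systems, *Sém. Lothar. Combin.* 45 (2000), B45a.

[P] A. Peng, The Lusztig–Vogan bijection in the case of the trivial representation, Research Science Institute report, MIT, 2017.

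[R1] D. B. Rush, Computing the Lusztig–Vogan bijection, arXiv:1711.00148.

[R2] D. B. Rush, *Computing the Lusztig–Vogan bijection*, Ph.D. thesis, MIT, 2017.

[W1] K. D. Wong, Local systems on classical nilpotent orbits and maximal length elements, arXiv:1308.2020.

[W2] K. D. Wong, Some calculations of the Lusztig–Vogan bijection for classical nilpotent orbits, arXiv:1605.09575.
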